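\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\J{\mathcal{J}}
\def\G{\Gamma}
\def\odd{\mathrm{odd}}
\def\lcm{\mathrm{lcm}}

\numberwithin{equation}{section}
\newtheorem{stat}[equation]{}
\newenvironment{para}{\begin{stat}\upshape}{\end{stat}}
\newenvironment{proof}{\noindent{\em Proof.\/}}{\hfill$\square$\par\vspace{.2cm}}

\begin{document}

\title{Lower central series of the substitution group\\ of integer power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the terms of the lower central series of the Jennings
group, formed by the integer power series $x+\cdots$ under composition.
Each term is given by explicit divisibility conditions on the coefficients
and by at most three congruences modulo $2$. For $n\geq7$ the $n$-th lower
central factor needs exactly $n+2$ generators, so the group has infinite
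width.
\end{abstract}


\section{Introduction}

Formal power series under composition give rise to groups which are met in
several parts of mathematics. The group $\J(R)$ of series
$x+a_1x^2+a_2x^3+\cdots$ over a commutative ring $R$ was introduced by
S.A.~Jennings \cite{Jennings}. Over a finite field it was studied by
D.L.~Johnson \cite{Johnson} and I.O.~York \cite{York}, and is now called the
Nottingham group; R.~Camina \cite{Camina97} proved that it contains every
countably based pro-$p$ group. Over the integers it appears in the work of
V.M.~Bukhshtaber and A.V.~Shokurov \cite{BS} on complex cobordism, and its
nilpotent quotients were used by I.K.~Babenko and I.A.~Taimanov \cite{BT} to
construct non-formal symplectic manifolds. A survey is given in
\cite{Babenko}. For recent work on powers in these groups and on
presentations of their truncations, see \cite{DS,Szechtman}.

Much of the structure of the Nottingham group is governed by its lower
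central series. For an odd prime $p$, the $n$-th term of this series in
$\J(\F_p)$, with $n\geq2$, is defined by the vanishing of the first
$n+\lfloor (n-2)/(p-1)\rfloor$ coefficients, cf.~\cite{Camina}. In
particular the group has finite width: the number of generators of its
lower central factors is bounded. The less regular case of $\J(\F_2)$ was
studied by S.I.~Bogataya and S.A.~Bogatyy \cite{BogatayaBogatyy}.

Over the integers, Babenko and Bogatyy \cite{BB} computed the commutator
subgroup, and found that the abelianization is $\Z^2\oplus(\Z/2)^2$.
J.~Pavez Cornejo \cite{Pavez} later computed the abelianizations of the
subgroups of series tangent to the identity to a higher order. To our
knowledge, the other terms of the lower central series of $\J(\Z)$ have not
been determined. Two difficulties arise. First, the structure constants
$i-j$ of the Lie ring of vector fields cannot be inverted, so one has to
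compare the divisibility of all the iterated brackets of a given length and
degree. Second, at the prime $2$ this Lie ring gives the wrong answer: its
abelianization has infinitely many summands $\Z/2$, while that of the group
has only two.

In this paper we compute the whole series. Away from the prime $2$, a series
belongs to the $n$-th term exactly when each coefficient $a_m$ is divisible
by the greatest common divisor of all the products of $n-1$ distinct
integers between $1$ and $m-2$. At the prime $2$ this divisor is corrected
by a factor $1$, $2$ or $4$, and some coefficients of index close to $4n$
are tied to coefficients of index close to $2n$. These ties are detected by
the $1$-cocycle $f\mapsto f'$, from series under composition to series under
multiplication. For $n=2$ we recover the result of \cite{BB}. For $n\geq7$
we also decompose the $n$-th factor into cyclic groups. It needs $n+2$
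generators, and the order of its torsion subgroup is a multiple of $(n-1)!$.
\bigskip

The second section collects the formulas for commutators, and recalls the
classical method of leading coefficients \cite{Jennings,Johnson}. In the
third and fourth sections we prove that the elements of the $n$-th term
satisfy the divisibility conditions and the congruences. In the fifth
section we construct enough commutators to show that there are no other
conditions. The lower central factors, and other rings of coefficients, are
treated in the sixth section.
\bigskip

\noindent
{\bf Notations.}
The ring of coefficients is $\Z$, except in (\ref{quotients}) and
(\ref{rings}). We denote by $v_p$ the $p$-adic valuation, with
$v_p(0)=\infty$, and we write $v$ for $v_2$. The odd part of a positive
integer $N$ is $\odd(N)=N/2^{v(N)}$. For a series $f$, the symbol $f^{-1}$
denotes the inverse for composition, whereas positive powers and fractions
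refer to the ordinary product. Commutators are
$[f,g]=f^{-1}\circ g^{-1}\circ f\circ g$.


\section{Substitution group and action on vector fields}

\begin{para}{\bf The Jennings group.}
Let $G=\J(\Z)$ be the group of series
\[
 f=x+\sum_{m\geq1}a_m(f)\,x^{m+1}, \qquad a_m(f)\in\Z,
\]
with the $x$-adic topology. We denote by $G_m$ the normal subgroup defined
by $a_1=\cdots=a_{m-1}=0$. The {\em lower central series} is defined by
$\G_1=G$ and by taking for $\G_{n+1}$ the closed subgroup generated by the
$[f,g]$ with $f\in\G_n$ and $g\in G$.

Taylor's formula gives
\begin{equation}\label{taylor}
 (x+h_1)\circ(x+h_2)\ \in\ x+h_1+h_2+h_1'h_2+h_2^2\,\Z[[x]].
\end{equation}
Hence $a_m,\ldots,a_{2m-1}$ are additive on $G_m$. It also shows that
$G/G_3$ is abelian, and generated by the two series
\[
 X=x+x^2,\qquad Y=x+x^3.
\]
\end{para}

\begin{para}{\bf The action on vector fields and the derivative cocycle.}
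An element $g\in G$ acts on a vector field $h\,\frac{d}{dx}$ by
$T_gh=h(g)/g'$. Let $f=x+h\in G$, and write
\[
 \tilde f=g^{-1}\circ f\circ g=x+\tilde h,\qquad F=[f,g]=x+H.
\]
If we expand $\tilde f=g^{-1}(g+h(g))$, and apply (\ref{taylor}) to
$f\circ F=\tilde f$, we obtain
\begin{equation}\label{conj}
 \tilde h\in T_gh+(T_gh)^2\,\Z[[x]],\qquad
 H\in \tilde h-h-h'H+H^2\,\Z[[x]].
\end{equation}
The chain rule says that $f\mapsto f'$ is a multiplicative $1$-cocycle.
Applied to the equality $g\circ f\circ F=f\circ g$, it yields
\begin{equation}\label{cocycle}
 F'=\frac{f'(g)}{f'(F)}\cdot\frac{g'}{g'(\tilde f)}.
\end{equation}

Throughout the paper we write $b_i=a_i(g)$ and $u=g/x$, and we define
integers $P_j(m)$, which depend on $g$, by
\[
 \frac{u^{m+1}}{g'}=\sum_{j\geq0}P_j(m)\,x^j,
 \qquad\mbox{so that}\qquad
 T_g\,x^{m+1}=\sum_{j\geq0}P_j(m)\,x^{m+j+1}.
\]
For instance $P_0(m)=1$, and
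\begin{equation}\label{P12}
 P_1(m)=(m-1)\,b_1,\qquad
 P_2(m)=(m-2)\,b_2+\frac{m^2-3m+4}{2}\,b_1^2 .
\end{equation}
For $g=Y$, the $P_j(m)$ with $j$ odd are zero. Finally, (\ref{conj}) implies
that
\begin{equation}\label{linear}
 H\equiv T_gh-h \pmod{x^{2m+2}}\qquad\mbox{if } f\in G_m.
\end{equation}
\end{para}

\begin{para}{\bf Leading coefficients.}
\label{leading}
The {\em leading coefficients of depth $m$} of a subgroup $K$ of $G$ form
the additive group $a_m(K\cap G_m)$. If two subgroups $K'\subset K$ have the
same leading coefficients at all depths $m<N$, then $K'G_N=KG_N$, as one
sees by cancelling one coefficient at a time. If this holds at all depths
and $K'$ is closed, then $K'=K$.

We set $C(n,m)=a_m(\G_n\cap G_m)$. Let $f\in G_m$ with $m\geq2$. By
(\ref{P12}) and (\ref{linear}), we have $[f,X]\in G_{m+1}$ and
$[f,Y]\in G_{m+2}$, with
\begin{equation}\label{steps}
 a_{m+1}([f,X])=(m-1)\,a_m(f),\qquad a_{m+2}([f,Y])=(m-2)\,a_m(f).
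\end{equation}
\end{para}

\begin{stat}{\bf Lemma.}
\label{parity}
Suppose that $m+j$ is even.
\begin{itemize}
\item[(a)] If $m$ is odd, then $P_j(m)$ is even. It is divisible by $4$ if
moreover $m+j\equiv2\pmod4$.
\item[(b)] If $m$ is even, then $P_j(m)$ is congruent modulo $2$ to the
coefficient of $x^j$ in $u^m$. In particular it is even if $m\equiv0$ and
$j\equiv2\pmod4$.
\end{itemize}
\end{stat}

\begin{proof}
Put $y=x^2$, write $u=E(y)+xO(y)$, and denote by a dot the derivative with
respect to $y$. Then $g'=A+2xD$, where $A=E+2y\dot E$ and $D=O+y\dot O$.

Let $m$ be even. Modulo $2$ we have $g'=E$, and $u^m$ is a series in $y$.
The even part of $u^m(E+xO)/E$ is therefore $u^m$. If $4$ divides $m$, this
is a series in $x^4$. This proves (b).

Now let $m+1=2r$, and put $U=E^2+yO^2$. Modulo $4$ we have
\[
 u^{2r}=U^r+2rx\,EO\,U^{r-1},\qquad
 \frac1{g'}=\frac1A-\frac{2xD}{A^2}.
\]
Hence the odd part of $T_g\,x^{2r}$ is congruent modulo $4$ to
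$2x^{2r+1}Q(y)$, where
\[
 Q=\frac{rE^2O\,U^{r-1}+U^rD}{E^2}\ \in\ \F_2[[y]].
\]
Write $O=O_0+yO_1$ with $O_0,O_1\in\F_2[[y^2]]$, so that $D=O_0$ in
$\F_2[[y]]$. If $r$ is even, then $Q=U^rO_0/E^2$ lies in $\F_2[[y^2]]$. If
$r$ is odd, then
\[
 Q=y\,U^{r-1}\,\frac{E^2O_1+O^2O_0}{E^2}\ \in\ y\,\F_2[[y^2]].
\]
In both cases all the exponents in $x^{2r+1}Q(x^2)$ are congruent to $1$
modulo $4$. This proves (a).
\end{proof}


\section{Divisibility of the coefficients}

\begin{para}{\bf Common divisors of products of distinct integers.}
For $n\geq1$ and $m>n$, we set
\[
 d(n,m)=\gcd\{\,i_1i_2\cdots i_{n-1}\ :\ 1\leq i_1<\cdots<i_{n-1}\leq m-2\,\}.
\]
Thus $d(1,m)=1$ and $d(n,n+1)=(n-1)!$. For $n\geq2$ and $m\leq n$ we set
$d(n,m)=0$. We call {\em optimal for $p$} a set of $n-1$ indices whose
product has the least possible $p$-adic valuation. When $p$ is not
mentioned it is $2$, and we write $\delta(n,m)=v(d(n,m))$.

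Let $m>n$. By removing an index, or by adding one of the coprime indices
$m-1$ and $m$, we find
\begin{equation}\label{ddiv}
\begin{array}{l}
 d(n,m)\mid d(n+1,m),\qquad d(n+1,m+1)\mid (m-1)\,d(n,m),\\[1mm]
 d(n+1,m+j)\mid d(n,m)\quad\mbox{for } j\geq2.
\end{array}
\end{equation}
There are $\lceil m/2\rceil-1$ odd integers between $1$ and $m-2$, and at
least as many which are prime to any given prime. Therefore
\begin{equation}\label{dbounds}
 \delta(n,m)\geq n-\lceil m/2\rceil,\qquad
 d(n,m)=1\quad\mbox{for } m\geq 2n-1.
\end{equation}
\end{para}

\begin{para}{\bf The correction at the prime $2$.}
\label{defc}
For $n\geq2$ we set $c(n,m)=0$ if $m\leq n$, and
\[
 c(n,m)=2^{\epsilon(n,m)}\,d(n,m)\qquad\mbox{if } m>n.
\]
Here $\epsilon(n,m)=0$ if $m$ is odd or if $m\geq4n-4$. For even
$m\leq4n-6$, the exponent is
\[
 \epsilon(n,m)=\left\{\begin{array}{ll}
 0 & \mbox{if $m<2n$ and $\odd(m-2)\geq m-n$,}\\
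 1 & \mbox{if $m<2n$ and $\odd(m-2)<m-n$,}\\
 1 & \mbox{if $m\geq2n$, and either $4\mid m$ or $m=4n-6$,}\\
 2 & \mbox{otherwise.}
 \end{array}\right.
\]
We have $c(2,m)=1$ for all $m\geq3$. Here are some further values of
$c(n,m)$:
\[
\begin{array}{c|ccccccccccccc}
 n\backslash m&4&5&6&7&8&9&10&11&12&13&14&15&16\\ \hline
 3&2&1&2&1&1&1&1&1&1&1&1&1&1\\
 4&0&6&4&1&2&1&2&1&1&1&1&1&1\\
 5&0&0&24&2&2&1&4&1&2&1&2&1&1\\
 6&0&0&0&120&12&2&4&1&2&1&4&1&2\\
 7&0&0&0&0&720&12&8&2&2&1&4&1&2\\
 8&0&0&0&0&0&5040&96&12&4&2&4&1&2
\end{array}
\]

Another expression is more convenient in the proofs. For $m>n\geq2$, let
\[
 \delta^+(n,m)=\delta(n-1,m-1)+v(m-2).
\]
This is the least valuation of a product $i_1\cdots i_{n-1}$ with
$i_{n-1}=m-2$. Omitting the arguments $(n,m)$, we define
\[
 \ell=\left\{\begin{array}{ll}
 \delta & \mbox{if $m$ is odd,}\\
 \max(1,\delta) & \mbox{if $m\equiv0\pmod4$,}\\
 \max\big(2,\min(\delta+1,\delta^+)\big) & \mbox{if $m\equiv2\pmod4$.}
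 \end{array}\right.
\]
\end{para}

\begin{stat}{\bf Lemma.}
\label{cprop}
Let $m>n\geq2$.
\begin{itemize}
\item[(a)] If $m$ is odd or $m\leq4n-8$, then $v(c(n,m))=\ell(n,m)$.
\item[(b)] If $4\mid m$, then $\ell(n,m)=\delta^+(n,m)$.
\item[(c)] The integer $c(n,m)$ is even if $m$ is even and $m\leq4n-6$. It
is divisible by $4$ if $m\equiv2\pmod4$ and $m\leq4n-10$.
\item[(d)] $c(n,m)$ divides $c(n+1,m)$.
\end{itemize}
\end{stat}

\begin{proof}
For odd $m$ there is only (d) to prove, and it is contained in
(\ref{ddiv}). So let $m$ be even. If $m\geq2n$, then
$\delta(n,m)=\delta(n-1,m-1)=0$, and (a) and (b) follow from the
definitions.

If $m<2n$, then $\delta\geq1$. An optimal set is obtained by leaving out
$m-n-1$ integers of largest valuation. It can be chosen to contain $m-2$ if
and only if at least $m-n$ of the integers $1,\ldots,m-2$ have valuation at
least $v(m-2)$. The number of these integers is $\odd(m-2)$. Hence
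$\delta^+=\delta$ if $\epsilon=0$, and $\delta^+\geq\delta+1$ if
$\epsilon=1$. When $4\mid m$ we have $\odd(m-2)=m/2-1\geq m-n$, so that
$\epsilon=0$ and $\ell=\delta=\delta^+$. When $m\equiv2\pmod4$, both
$\delta+1$ and $\delta^+$ are at least $2$, so that $\ell=\delta+\epsilon$.
This proves (a) and (b).

Assertion (c) follows from (a) and from the value $c(n,4n-6)=2$, valid for
$n\geq3$. By (\ref{ddiv}), it is enough to check (d) at the prime $2$ and
for $m\leq4n-6$. If $m<2n$, any $n$ distinct integers between $1$ and $m-2$
include an even one, so $\delta(n+1,m)\geq\delta(n,m)+1\geq v(c(n,m))$. If
$2n\leq m\leq4n-6$, we apply (c) with $n+1$ in place of $n$.
\end{proof}

\begin{para}{\bf The modules $M_n$ and the ideals $I_n$.}
\label{MI}
For $n\geq2$, let
\[
 M_n=\Big\{\sum_{m\geq1}a_mx^{m+1}\ :\ a_m\in c(n,m)\,\Z
 \ \mbox{ for all } m\Big\},\qquad B_n=x+M_n .
\]
These sets are closed, and $M_{n+1}\subset M_n$ by (\ref{cprop}). Moreover
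$B_2=G_3$.

We define the {\em weight} of a series $\sum t_ex^e$ as the minimum of the
numbers $e+2v(t_e)$. The weight of a product is at least the sum of the
weights. By (\ref{dbounds}), the monomials of a series $h\in M_n$ have
weight at least $2n$ when their exponent is even, and at least $2n+1$ when
it is odd. So both $h$ and $h'$ have weight at least $2n$. In particular
$h$ is divisible by $x^{2n}$ modulo $2$.

Let $I_n$ be the ideal of series which are divisible by $x^{2n+3}$ and have
weight at least $4n$. The elements of $M_n$ are divisible by $x^{n+2}$,
hence
\[
 h_1h_2\in I_n\quad\mbox{and}\quad h_1'h_2\in I_n
 \qquad\mbox{for } h_1,h_2\in M_n.
\]
In an element of $I_n$, the coefficient of $x^{m+1}$ is zero for
$m\leq2n+1$, divisible by $4$ for $m\leq4n-4$, and even for $m\leq4n-2$.
Comparing with (\ref{defc}), we see that $I_n\subset M_{n+1}$.
\end{para}

\begin{stat}{\bf Lemma.}
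\label{action}
If $n\geq2$, $h\in M_n$ and $g\in G$, then $T_gh-h\in M_{n+1}$.
\end{stat}

\begin{proof}
Let $m>n$, $j\geq1$ and $\mu=m+j$. We must show that $c(n+1,\mu)$ divides
$c(n,m)P_j(m)$. By (\ref{P12}) and (\ref{ddiv}), $d(n+1,\mu)$ divides
$d(n,m)P_j(m)$. We are thus left with the prime $2$, for even
$\mu\leq4n-2$. Put $t=v(c(n,m)P_j(m))$.

We always have $t\geq1$. This follows from (\ref{parity})(a) if $m$ is odd,
from (\ref{cprop})(c) if $m$ is even and $m\leq4n-6$, and from
(\ref{parity})(b) if $m=4n-4$ and $\mu=4n-2$. Together with
(\ref{cprop})(a), this settles the cases $4\mid\mu$ and $\mu=4n-2$.

Suppose now that $\mu\equiv2\pmod4$ and $\mu\leq4n-6$. Then $t\geq2$.
Indeed, $4$ divides $P_j(m)$ if $m$ is odd, both $P_j(m)$ and $c(n,m)$ are
even if $4\mid m$, and $4$ divides $c(n,m)$ if $m\equiv2\pmod4$. By
(\ref{cprop})(a), it remains to show that
\[
 t\geq\delta^+(n+1,\mu)\qquad\mbox{or}\qquad t\geq\delta(n+1,\mu)+1.
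\]
If $j=1$, the first inequality follows from (\ref{P12}). If $j\geq2$ and
$m\not\equiv2\pmod4$, then $P_j(m)$ is even, and the second one follows from
(\ref{ddiv}). Finally, let $m\equiv2\pmod4$, so that $j\geq4$. If
$\delta(n,m)=0$, then $\delta(n+1,\mu)=0$ and we are done. Otherwise, we
remove an even index from an optimal set for $(n,m)$ and we insert the odd
indices $m-1$ and $m+1$. This gives
$\delta(n+1,\mu)\leq\delta(n,m)-1\leq t-1$.
\end{proof}

\begin{stat}{\bf Theorem.}
\label{upper}
For $n\geq2$, the set $B_n$ is a closed subgroup of $G$, and
$x+h\mapsto h+I_n$ is a homomorphism from $B_n$ onto $M_n/I_n$. For
$f=x+h\in B_n$ and $g\in G$, we have
\[
 [f,g]\ \in\ x+(T_gh-h)+I_n\ \subset\ B_{n+1}.
\]
Consequently $\G_n\subset B_n$.
\end{stat}

\begin{proof}
By (\ref{taylor}) and (\ref{MI}), the set $B_n$ is stable under composition,
and composition is additive modulo $I_n$. The inverse of $x+h$ is the limit
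of the series $x+h_i$, where $h_0=0$ and $h_{i+1}=-h(x+h_i)$. By induction
we have $h_i\in-h+I_n$ for $i\geq1$, so the inverse lies in $B_n$.

By (\ref{action}), $T_gh$ belongs to $M_n$. Then (\ref{conj}) gives
$\tilde h\in T_gh+I_n$. Therefore $\tilde f\in B_n$, and the formula for
$[f,g]=f^{-1}\circ\tilde f$ follows by additivity. The last assertion is
obtained by induction, starting from $\G_2\subset G_3=B_2$.
\end{proof}


\section{Congruences modulo $2$}

\begin{para}{\bf Five characters of $B_n$.}
For $f\in B_n$ with coefficients $a_m$, we consider the following residues
modulo $2$:
\[
 \theta=\tfrac12a_{2n-2},\qquad \alpha=a_{2n-1},\qquad
 \kappa=\tfrac12a_{4n-6},\qquad \beta=a_{4n-4},\qquad \zeta=a_{4n-2}.
\]
They are well defined by (\ref{cprop})(c). They vanish on $I_n$, so they are
continuous homomorphisms from $B_n$ to $\F_2$. The same is true of
$\frac14a_{10}$ on $B_6$.

By (\ref{cprop})(c) again, $\theta=0$ if $n$ is even, and $a_{2n}$ is even
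if $n\geq3$. For $n=2$ we have $\kappa=0$ and $a_{2n}\equiv\beta$. When the
five characters are evaluated on a commutator $F=[f,g]$ with $f\in B_n$,
they are understood to be those of $B_{n+1}$.
\end{para}

\begin{stat}{\bf Lemma.}
\label{recursion}
Let $n\geq2$, $f\in B_n$, $g\in G$ and $F=[f,g]$. In $\F_2$ we have
\begin{eqnarray*}
 \theta(F)&=&(n-1)\,b_1\alpha,\\
 \alpha(F)&=&(b_2+nb_1)\,\alpha+b_1a_{2n},\\
 \kappa(F)&=&(b_2+nb_1)(\beta+\kappa),\\
 \beta(F)&=&b_2\alpha+(n-1)\,b_1\beta+b_1\zeta,\\
 \zeta(F)&=&b_2(\alpha+a_{2n})+(b_2+(n-1)b_1)\,\zeta,
\end{eqnarray*}
where the right hand sides are evaluated on $f$.
\end{stat}

\begin{proof}
For $\mu\leq2n+1$, theorem (\ref{upper}) gives
\begin{equation}\label{sum}
 a_\mu(F)=\sum_{m<\mu}P_{\mu-m}(m)\,a_m .
\end{equation}
Take $\mu=2n+1$. The $a_m$ with $m\leq2n-2$ are even, and the two remaining
terms give $\alpha(F)$ by (\ref{P12}).

Take $\mu=2n$. The term with $m=2n-1$ is $(2n-2)b_1a_{2n-1}$, and all the
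others are divisible by $4$. Indeed, both factors are even if $m$ is odd, or
if $m=2n-2$ with $n$ odd. In the remaining cases $4$ divides $a_m$, by
(\ref{dbounds}) or (\ref{cprop})(c). This gives $\theta(F)$.

Next we show that (\ref{sum}) holds modulo $4$ for $\mu=4n-2$. In
(\ref{conj}), the series $T_gh$ is divisible by $x^{2n}$ modulo $2$, so its
square is divisible by $x^{4n}$ modulo $4$. The series $h'H$ and $H^2$ have
weight at least $4n+2$, because $H\in M_{n+1}$. Hence none of these
nonlinear terms affects the coefficient of $x^{4n-1}$ modulo $4$. By
(\ref{parity}) and (\ref{cprop})(c), only the terms with $m=4n-4$ and
$m=4n-6$ survive in (\ref{sum}). By (\ref{P12}) we have
$P_2(4n-4)\equiv2(b_2+nb_1)$ modulo $4$. By (\ref{parity})(b), $P_4(4n-6)$
is congruent modulo $2$ to the coefficient of $x^4$ in
$(1+b_1x^2+b_2x^4)^{2n-3}$, which is $b_2+nb_1$. This gives $\kappa(F)$.

For the last two formulas we evaluate (\ref{cocycle}) in
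$\F_2[[x]]/(x^{4n+4})$. There, every derivative is a series in $x^2$, and
\[
 f'=1+\beta x^{4n-4}+\zeta x^{4n-2}+O(x^{4n}).
\]
Since $F=x+O(x^{2n+2})$, we have $f'(F)=f'$. The monomials $x^{4n}$ and
$x^{4n+2}$ are not changed by the substitution of $g$, while
\begin{eqnarray*}
 u^{4n-4}&=&1+(n-1)b_1x^4+O(x^8),\\
 u^{4n-2}&=&1+b_1x^2+(b_2+(n-1)b_1)x^4+O(x^6).
\end{eqnarray*}
As $f'=1+O(x^4)$, the first factor of (\ref{cocycle}) is
\[
 1+\big((n-1)b_1\beta+b_1\zeta\big)x^{4n}
 +\big(b_2+(n-1)b_1\big)\zeta\,x^{4n+2}.
\]
For the second factor, write $g'=E(x^2)$ as in the proof of (\ref{parity}).
Since $\tilde h-h\in M_{n+1}$, we have
$\tilde h^2=\alpha x^{4n}+a_{2n}x^{4n+2}$. Moreover
$g'(\tilde f)=E+\dot E\,\tilde h^2$, and $\dot E/E=b_2(1+x^2)+O(x^4)$. So
the second factor is
\[
 1+b_2\alpha\,x^{4n}+b_2(\alpha+a_{2n})\,x^{4n+2}.
\]
The coefficients of $x^{4n}$ and $x^{4n+2}$ in the product are $\beta(F)$
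and $\zeta(F)$.
\end{proof}

\begin{para}{\bf The subgroups $K_n$.}
\label{defK}
We define closed subgroups $K_n$ of $B_n$ by congruences modulo $2$. The
subgroup $K_2$ is defined by
\[
 a_3\equiv a_4\equiv a_6 .
\]
For $n\geq3$, the subgroup $K_n$ is defined by
\[
 a_{4n-4}\equiv a_{2n-1}+\tfrac12a_{2n-2},\qquad
 a_{4n-2}\equiv n\,a_{2n-1},
\]
that is, by $\beta=\alpha+\theta$ and $\zeta=n\alpha$, together with a third
congruence if $n\leq6$:
\[
\begin{array}{llll}
 n=3: & \frac12a_6\equiv a_8, \qquad\qquad &
 n=4: & \frac12a_{10}\equiv0,\\[1mm]
 n=5: & \frac12a_{14}\equiv a_9, &
 n=6: & \frac12a_{18}\equiv\frac14a_{10}.
\end{array}
\]
The left hand side of the third congruence is always $\kappa$.
\end{para}

\begin{stat}{\bf Theorem.}
\label{congruences}
For every $n\geq2$, we have $\G_n\subset K_n$.
\end{stat}

\begin{proof}
The subgroup $K_2$ contains $B_3$, hence it contains $[G_3,G]$. So it is
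normal, and $G_3/K_2$ is central in $G/K_2$. To prove that
$\G_2\subset K_2$, it is therefore enough to show that $F=[X,Y]$ lies in
$K_2$. By (\ref{steps}) we have $a_3(F)=-1$. Modulo $2$ we have $X'=1$, and
the conjugate of $X$ by $Y$ is $x+x^2+O(x^4)$. Then (\ref{cocycle}) gives
\[
 F'\equiv\frac{1+x^2}{1+x^2+x^4}\equiv1+x^4+x^6\pmod{2,\,x^8},
\]
so $a_4(F)$ and $a_6(F)$ are odd, as required.

It remains to show that $F=[f,g]\in K_{n+1}$ for $f\in K_n$ and $g\in G$. We
use (\ref{recursion}). If $n=2$, then $\alpha=\beta=\zeta=a_{2n}$ in $\F_2$,
and we find
\[
 \alpha(F)=\zeta(F)=(b_1+b_2)\alpha,\qquad \theta(F)=b_1\alpha,\qquad
 \beta(F)=\kappa(F)=b_2\alpha.
\]
Hence $F\in K_3$. If $n\geq3$, then $a_{2n}$ is even and $(n-1)\theta=0$,
and we find
\[
\begin{array}{ll}
 \alpha(F)=(b_2+nb_1)\alpha,\qquad & \theta(F)=(n-1)b_1\alpha,\\[1mm]
 \beta(F)=(b_1+b_2)\alpha, & \zeta(F)=(n+1)b_2\alpha.
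\end{array}
\]
Hence $\beta(F)=\alpha(F)+\theta(F)$ and $\zeta(F)=(n+1)\alpha(F)$.

Finally we check the third congruence, for $n=3,4,5$. On $K_n$, the
character $\beta+\kappa$ is respectively $0$, $\alpha$ and $\theta$. For
$n=3$ we get $\kappa(F)=0$. For $n=4$ we get
$\kappa(F)=b_2\alpha=\alpha(F)$. For $n=5$ we get
$\kappa(F)=(b_1+b_2)\theta$, and (\ref{sum}) reads
\[
 a_{10}(F)=8b_1a_9+(6b_2+22b_1^2)\,a_8+P_3(7)\,a_7+P_4(6)\,a_6 .
\]
Here $a_7$ is even, $4$ divides $P_3(7)$, and $24$ divides $a_6$. Therefore
$\frac14a_{10}(F)$ is congruent to $(b_1+b_2)\cdot\frac12a_8$, which is
$\kappa(F)$.
\end{proof}


\section{Lower central series of the Jennings group}

We now show that $\G_n$ has the same leading coefficients as $K_n$. Most of
them are obtained from iterated commutators of $X$ and $Y$.

\begin{stat}{\bf Lemma.}
\label{paths}
Let $m>n\geq1$, and let $p$ be a prime.
\begin{itemize}
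\item[(a)] If $p$ is odd or $m$ is odd, then $C(n,m)$ contains an integer of
$p$-adic valuation $v_p(d(n,m))$.
\item[(b)] If $n\geq2$, then $C(n,m)$ contains an integer of $2$-adic
valuation at most $\ell(n,m)$.
\end{itemize}
\end{stat}

\begin{proof}
Start from $Y\in G_2$ and take $m-2$ successive commutators with $X$. By
(\ref{steps}), the $i$-th step goes from depth $i+1$ to depth $i+2$, and
multiplies the leading coefficient by $i$.

Choose a set which is optimal for $p$, and add to it all the integers
between $1$ and $m-2$ which are prime to $p$. The resulting set $S$ has at
least $n-1$ elements, its product has valuation $v_p(d(n,m))$, and every
index $i\notin S$ is a multiple of $p$. For each such $i$, we replace two
steps by a single commutator with $Y$. If $p$ is odd, we replace the steps
$i-1$ and $i$, and the new factor is $i-2$. If $p=2$ and $m$ is odd, then
$i\leq m-3$; we replace the steps $i$ and $i+1$, and the new factor is
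$i-1$. These pairs of steps are disjoint. In each pair, the new factor and
the old factor other than $i$ are prime to $p$. The result is obtained by
$|S|$ commutators, so it lies in $\G_n\cap G_m$, and its coefficient $a_m$
has the required valuation. This proves (a), and also (b) for odd $m$.

Let $m$ be even. By (a) for $(n-1,m-1)$, followed by a commutator with $X$,
the group $C(n,m)$ contains an integer of valuation $\delta^+(n,m)$. This
proves (b) if $4\mid m$, by (\ref{cprop})(b), and also if $\delta^+=\delta$.

In the remaining case $m\equiv2\pmod4$, and the optimal sets do not contain
$m-2$. One of them contains the odd index $m-3$, so
$\delta(n-1,m-2)\leq\delta(n,m)$. Since $4\mid m-2$, the case already proved
gives an element of $C(n-1,m-2)$ of valuation at most
$\max(1,\delta(n,m))$; for $n=2$ this is trivial. A commutator with $Y$
multiplies it by $m-4$, which has valuation $1$. We obtain a valuation at
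most $\max(2,\delta+1)=\ell(n,m)$.
\end{proof}

\begin{stat}{\bf Lemma.}
\label{deep}
For every $n\geq1$, we have $G_{4n-1}\subset\G_n$. For $n\geq2$, the group
$C(n,4n-2)$ contains an integer of $2$-adic valuation $1$.
\end{stat}

\begin{proof}
We argue by induction, the case $n=1$ being trivial. Suppose that
$G_{4n-1}\subset\G_n$, and put $e_i=x+x^{i+1}$. The commutator $[e_{4n},Y]$
shows that $4n-2\in C(n+1,4n+2)$, which is the second assertion for $n+1$.

Let $m\equiv2\pmod4$ with $m\geq4n+2$, so that $m\geq6$. The coefficients
$(a_{m+1},\ldots,a_{m+4})$ identify $G_{m+1}/G_{m+5}$ with $\Z^4$. By
(\ref{P12}), (\ref{linear}) and (\ref{parity})(b), four elements of
$\G_{n+1}\cap G_{m+1}$ have the following coordinates modulo $2$:
\[
\begin{array}{llll}
 [e_m,X]: & (1,1,*,*), \qquad & [e_{m-1},Y]: & (1,0,*,0),\\[1mm]
 {[e_{m+1},Y]}: & (0,0,1,0), & [e_m,Y]: & (0,0,0,1).
\end{array}
\]
They generate a subgroup of odd index in $\Z^4$, which contains an odd
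multiple of each basis vector. Hence $C(n+1,\mu)$ contains an odd integer
for every $\mu\geq4n+3$. By (\ref{paths})(a) and (\ref{dbounds}), it also
contains an integer prime to any given odd prime. So $C(n+1,\mu)=\Z$ for
$\mu\geq4n+3$, and (\ref{leading}) gives $G_{4n+3}\subset\G_{n+1}$.
\end{proof}

The next lemma explains why the third congruence disappears after $n=6$.

\begin{stat}{\bf Lemma.}
\label{seven}
For $n\geq7$, the group $C(n,4n-6)$ contains an integer of $2$-adic
valuation $1$.
\end{stat}

\begin{proof}
It is enough to find $F\in\G_n$ such that
\begin{equation}\label{goal}
 \kappa(F)=1,\qquad c(n+1,m)\mid a_m(F)\quad\mbox{for all } m<4n-6.
\end{equation}
Indeed, by (\ref{cprop})(a), (\ref{upper}) and (\ref{paths}), the groups
$\G_{n+1}\subset B_{n+1}$ have the same leading coefficients at the depths
$m<4n-6$. So there is an $F_1\in\G_{n+1}$ which agrees with $F$ modulo
$G_{4n-6}$. The character $\kappa$ of $B_n$ vanishes on $B_{n+1}$, by
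(\ref{cprop})(c). Hence $F_1^{-1}\circ F$ lies in $\G_n\cap G_{4n-6}$ and
satisfies $\kappa=1$.

Let us treat $n=7$. Since $\ell(6,10)=2$ and $c(6,10)=4$, there is an
$f\in\G_6\cap G_{10}$ with $v(a_{10}(f))=2$. Since $C(6,11)$ contains an odd
integer, we may assume that $a_{11}(f)$ is even. Then $\alpha=\theta=0$ on
$f$, and (\ref{congruences}) gives $\beta=0$ and $\kappa=1$. By
(\ref{recursion}), the commutator $F=[f,Y]\in\G_7\cap G_{12}$ satisfies
$\kappa(F)=1$. Its coefficients $a_{12}(F)=8a_{10}(f)$ and
$a_{13}(F)=9a_{11}(f)$ are divisible respectively by $c(8,12)=4$ and
$c(8,13)=2$. For $14\leq m\leq21$ we have $c(8,m)=c(7,m)$. Thus (\ref{goal})
holds.

Now suppose that $n\geq7$, and that $f\in\G_n\cap G_{4n-6}$ satisfies
$\kappa=1$. Again $\alpha=\theta=0$, hence $\beta=0$. So
$F=[f,Y]\in\G_{n+1}\cap G_{4n-4}$ satisfies $\kappa(F)=1$. Its coefficient
$a_{4n-4}(F)$ is even, while $c(n+2,4n-4)=2$ and $c(n+2,4n-3)=1$. Thus
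(\ref{goal}) holds for $n+1$.
\end{proof}

\begin{stat}{\bf Theorem.}
\label{main}
For every $n\geq2$, we have $\G_n=K_n$. That is, a series
$x+\sum a_mx^{m+1}$ belongs to the $n$-th term of the lower central series
of $\J(\Z)$ if and only if each $a_m$ is a multiple of the integer $c(n,m)$
of (\ref{defc}), and the congruences of (\ref{defK}) hold.
\end{stat}

\begin{proof}
Put $c^*(n,m)=2c(n,m)$ if $m=4n-4$, or $m=4n-2$, or $m=4n-6$ with
$3\leq n\leq6$. Put $c^*(n,m)=c(n,m)$ otherwise. In the exceptional cases
$m>2n-1$, so $\alpha$ and $\theta$ vanish on $K_n\cap G_m$. The congruences
then show that all the leading coefficients of depth $m$ of $K_n$ are
multiples of $c^*(n,m)$.

By (\ref{leading}) and (\ref{congruences}), it remains to show that
$c^*(n,m)\in C(n,m)$ for $m>n$. For this it is enough to find, for each
prime $p$, an element of $C(n,m)$ whose valuation is at most
$v_p(c^*(n,m))$. For odd $p$ we use (\ref{paths})(a).

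For $p=2$ we use (\ref{paths})(b) whenever $v(c^*(n,m))=\ell(n,m)$. This is
the case if $m$ is odd, if $m\leq4n-8$, if $m=4n-4$, and if $m=4n-6$ with
$n\leq6$. The case $m=4n-6$ with $n\geq7$ is (\ref{seven}). The cases
$m=4n-2$ and $m\geq4n$ follow from (\ref{deep}).
\end{proof}

For instance, with all congruences taken modulo $2$,
\begin{eqnarray*}
 \G_2&=&\{f\in G_3\ :\ a_3\equiv a_4\equiv a_6\},\\
 \G_3&=&\{f\in G_4\ :\ a_4\equiv a_6\equiv0,\ \
 a_8\equiv\tfrac12a_6\equiv a_5+\tfrac12a_4,\ \ a_{10}\equiv a_5\},\\
 \G_4&=&\{f\in G_5\ :\ 6\mid a_5,\ \ 4\mid a_6,\ \ 2\mid a_8,\ \
 4\mid a_{10},\ \ a_{12}\equiv a_7,\ \ a_{14}\equiv0\}.
\end{eqnarray*}


\section{Lower central factors and other rings of coefficients}

\begin{para}{\bf The orders of the cyclic summands.}
For $1\leq k\leq n-2$, we set
\[
 L(n,k)=\lcm\big(1,2,\ldots,\lceil n/k\rceil\big),
\]
except when $k$ is odd and $n-1=(2^t-1)k$ for some $t\geq2$. In that case
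$\lceil n/k\rceil=2^t$, and we take half of this number, namely
$L(n,k)=\lcm(1,\ldots,2^t-1)$. All the $L(n,k)$ are even.
\end{para}

\begin{stat}{\bf Theorem.}
\label{factors}
For $n\geq7$, there is an isomorphism
\[
 \G_n/\G_{n+1}\ \cong\ \Z\ \oplus\ (\Z/2)^3\ \oplus\
 \bigoplus_{k=1}^{n-2}\Z/L(n,k).
\]
The minimal number of generators of this group is $n+2$, and the order of
its torsion subgroup is a multiple of $(n-1)!$. In particular, $\J(\Z)$ has
infinite width.
\end{stat}

\begin{proof}
By (\ref{upper}), $B_n/B_{n+1}$ is isomorphic to $M_n/M_{n+1}$, which is the
product of the groups $c(n,m)\Z/c(n+1,m)\Z$. For $m=n+1$ we get $\Z$.

Let $m=n+1+k$ with $k\geq1$, and put $N=m-2$. The $p$-adic valuation of
$d(n+1,m)/d(n,m)$ is the $k$-th largest among $v_p(1),\ldots,v_p(N)$. This
is the largest $t$ such that $kp^t\leq N$. Since
$\lfloor N/k\rfloor=\lceil n/k\rceil$, we obtain
\[
 d(n+1,m)/d(n,m)=\lcm\big(1,\ldots,\lceil n/k\rceil\big).
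\]
For $k\leq n-2$ we have $m<2n$, and $\epsilon(n+1,m)=\epsilon(n,m)$ unless
$N$ is even and $\odd(N)=k$. This is the exceptional case in the definition
of $L(n,k)$, and $\epsilon$ then drops by $1$. So the factor of index $m$ is
$\Z/L(n,k)$. For $m\geq2n$, the definition (\ref{defc}) shows that the
factor is trivial, except for $m=4n-6$, $4n-4$ and $4n-2$, where it has
order $2$.

The characters $\theta,\alpha,\beta,\zeta$ of $B_n$ vanish on $B_{n+1}$, so
$B_{n+1}\subset\G_n$. The two congruences which define $\G_n$ express the
coordinates of index $4n-4$ and $4n-2$ in terms of the others. Therefore
\[
 \G_n/B_{n+1}\ \cong\ \Z\oplus\Z/2\oplus\bigoplus_{k=1}^{n-2}\Z/L(n,k).
\]

By (\ref{main}), the subgroup $B_{n+1}/\G_{n+1}$ is identified with $\F_2^2$
by the map
\[
 f\ \longmapsto\ \big(a_{4n}+a_{2n+1}+\tfrac12a_{2n},\ \
 a_{4n+2}+(n+1)a_{2n+1}\big).
\]
The same formula defines a homomorphism on the whole of $B_n$. Indeed,
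$a_{2n}$ is even on $B_n$, and $a_{2n}$ and $a_{2n+1}$ are additive by
(\ref{upper}). Moreover, for $f_1,f_2\in B_n$ we have modulo $2$
\[
 f_1'-1,\ f_2'-1\ \in\ x^{4n-4}\,\F_2[[x^2]],\qquad f_2^2=x^2+O(x^{4n}).
\]
Hence $(f_1\circ f_2)'=f_1'(f_2)f_2'=f_1'+f_2'-1+O(x^{8n-8})$, so that
$a_{4n}$ and $a_{4n+2}$ are additive modulo $2$. It follows that
$B_{n+1}/\G_{n+1}$ is a direct summand of $\G_n/\G_{n+1}$, which gives the
isomorphism.

All the $n+1$ finite summands have even order, so $n+2$ generators are
needed. Finally, $L(n,k)$ is a multiple of
$\lcm(1,\ldots,\lfloor(n-1)/k\rfloor)$, and by Chebyshev's identity the
product of these numbers is $(n-1)!$.
\end{proof}

For instance,
\[
 \G_7/\G_8\ \cong\ \Z\oplus\Z/420\oplus\Z/12\oplus\Z/6\oplus(\Z/2)^5 .
\]

\begin{para}{\bf Reduction of the coefficients.}
\label{quotients}
The map $\J(\Z)\to\J(\Z/N)$ is surjective on each truncation. So the $n$-th
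term of the lower central series of $\J(\Z/N)$ is the closure of the image
of $K_n$. For $N=2$, the first congruence of (\ref{defK}) imposes no
condition on the image when $n$ is odd, because it involves
$\frac12a_{2n-2}$. We find that, for $n\geq2$, the $n$-th term has index
$2^{3n-3}$ in $\J(\F_2)$ if $n$ is odd, and $2^{3n-2}$ if $n$ is even. When
$2$ is invertible, the description is simpler and holds over any ring.
\end{para}

\begin{stat}{\bf Theorem.}
\label{rings}
Let $R$ be a commutative ring in which $2$ is invertible, and let $n\geq2$.
The $n$-th term of the lower central series of $\J(R)$, for the $x$-adic
topology, consists of the series such that $a_m\in d(n,m)R$ for all $m$.
\end{stat}

\begin{proof}
Define $M_n$ by these conditions, and take $I_n=x^{2n+3}R[[x]]$. Then
$I_n\subset M_{n+1}$ by (\ref{dbounds}), and $T_gh-h\in M_{n+1}$ for
$h\in M_n$ by (\ref{P12}) and (\ref{ddiv}). With these two facts, the proof
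of (\ref{upper}) shows that $x+M_n$ is a closed subgroup which contains the
$n$-th term.

Conversely, in the proof of (\ref{paths})(a) we may start from $x+rx^3$,
with any $r\in R$. So the leading coefficients of depth $m>n$ of the $n$-th
term include $zR$, for each of the integers $z$ constructed there. As $p$
runs over the odd primes, these integers generate an ideal of $\Z[1/2]$
which contains $d(n,m)$. We conclude by (\ref{leading}).
\end{proof}

For $R=\F_p$ with $p$ odd, the integer $d(n,m)$ is prime to $p$ exactly when
$m>n+\lfloor(n-2)/(p-1)\rfloor$. We thus recover the lower central series of
the Nottingham group.


\section{Conclusions}

Away from the prime $2$, the leading coefficients of the lower central
series of $\J(\Z)$ are those produced by iterated brackets of vector fields,
and they are measured by the integers $d(n,m)$. The reduction modulo an odd
prime $p$ only records whether $p$ divides $d(n,m)$. This is why the
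Nottingham groups have finite width, although the integral group does not.

At the prime $2$, the quadratic terms of the group law produce congruences
which do not disappear when $n$ grows. Our computation of these congruences
uses the relation $t^2=t$ in $\F_2$, so it does not cover arbitrary rings in
which $2$ is not invertible. It would be interesting to find their form over
a general commutative ring, and to know whether they come from a
$1$-cocycle of the substitution group which involves a lift of the Frobenius
map.


\end{document}
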